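\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\def\U{\mathcal U}
\def\M{\mathcal M}
\def\Se{\mathcal S}
\def\G{\Gamma}
\def\Tan{T^{\rm an}}
\def\alg{^{\rm alg}}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\Box$\medskip}
\def\pf{\noindent{\em Proof.} }

\begin{document}

\title{Stable domination in algebraically closed valued fields\\ with analytic structure}
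\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

Much of the geometry of a non-archimedean field, from the exponential to Tate's uniformisation, is given by convergent power series. Lipshitz \cite{lip} showed that such series can be added to an algebraically closed valued field without losing quantifier elimination. The resulting theory has the same definable subsets of the line as the theory ACVF of pure algebraically closed valued fields \cite{lr98}. In higher dimension it is much richer, and it has new imaginaries \cite{unexp}.

For ACVF, Haskell, Hrushovski and Macpherson \cite{hhm} described all types over a maximally complete field: once its image in the value group is named, a type is controlled by its stable part. They expected Lipshitz's expansions to behave in a similar way (see the paragraph before \cite[Corollary 3.15]{hhm}). The purpose of this paper is to prove that they do, in every characteristic.

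\section{Introduction}

A theory is {\em metastable} over a sort $\G$ if two conditions hold. First, every type over an algebraically closed set has an invariant extension. Second, every parameter set lies in a set $B$ such that $\tp(a/B\cup\G(Ba))$ is stably dominated for every finite tuple $a$. The central result of \cite{hhm}, Theorem 12.18, says that in ACVF any maximally complete model serves as $B$.

Let $K_0$ be an algebraically closed field, complete for a non-trivial valuation of rank one. There is no restriction on its characteristic or residue characteristic. Let $\Tan$ be its theory with function symbols for Lipshitz's separated power series, which include all strictly convergent power series.

\begin{theorem}\label{A}
The theory $\Tan$ is metastable over the value group. More precisely, every model has a maximally complete immediate elementary extension, and a model $M$ is maximally complete if and only if $\tp(a/M\cup\G(Ma))$ is stably dominated for every finite tuple $a$ of imaginaries.
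\end{theorem}

Since \cite{hhm}, metastability has been established for existentially closed valued differential fields \cite{rid}, completing the treatment in \cite{hhm}, and for separably closed valued fields of finite imperfection degree \cite{hkr}. There are versions of the domination theorem for real closed and other henselian valued fields \cite{ehm,vic,ehs}; see also \cite{cvy}. These results concern algebraic or differential-algebraic languages, and rest on linear algebra over a maximally complete field. On the abstract side, Simon and Vicar\'{\i}a \cite{sv} removed the hypothesis on invariant extensions from the descent theorem of \cite{hhm}. On the analytic side, Bradley-Williams and Halupczok \cite{bwh} constructed maximally complete models of Hensel minimal theories. Hrushovski and Rideau-Kikuchi \cite{hr} noted that their finite rank hypothesis (FD) holds in the rigid analytic expansions, and Theorem~\ref{A} supplies the metastability which their theory of groups also requires. We know of no earlier domination theorem for an analytic expansion.

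The argument of \cite{hhm} writes an element of a compositum as a finite sum of products, and then chooses a separated basis. An analytic function of two tuples has no such expression, so a different route is needed.

In Part I we work in a $C$-minimal expansion of ACVF satisfying two further conditions, listed in Section~\ref{back}. We reduce metastability to a statement $(*)$ about functions of one variable near the generic point of a closed ball. When the radius of the ball lies in the base, $(*)$ is automatic. So in all these theories, a type of field elements over a maximally complete model which does not enlarge the value group is stably dominated (Theorem~\ref{B}).

In Part II we prove $(*)$ for $\Tan$ when the radius is new. The main step is to show that a power series with arbitrary parameters has a best approximation by a series with parameters in the base. We first move the parameters into an extension generated by at most two elements with new values. We then remove these elements by a linear projection followed by the extraction of a diagonal. No assumption about defect is needed, and this is why the proof works in all characteristics.

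Several tools are borrowed. Strong germs and the general calculus of stable domination are from \cite{hhm}. The majority argument in Proposition~\ref{old} is the usual one for generically stable types \cite{hp}. Separated bases are used as in \cite{baur,hhm}, and the claim in Proposition~\ref{sep} adapts Artin's lemma from Galois theory. The normal forms of Section~\ref{series} are variants of those in \cite{lr98,cl}. We do not know whether $(*)$ holds in all the theories of Part I.

\part{Domination in $C$-minimal fields}

\section{Some background on $C$-minimal fields}\label{back}

Let $T$ be the complete theory of a non-trivially valued algebraically closed field $K$, possibly with extra structure. We work in a universal domain $\U$, imaginaries included. Parameter sets and models are small unless otherwise stated, and types over $\U$ are realised in a larger model. The valuation $|\cdot|:K\to\G$ is written multiplicatively, with $0\in\G$. The valuation ring is $R$, its maximal ideal is $\M$, the residue field is $k$, and $\rv:K^\times\to\RV=K^\times/(1+\M)$ is the quotient map. We put $\G(A)=\dcl(A)\cap\G$. A model $M$ is identified with its field sort, and $M\la A\ra$ denotes $\acl(M\cup A)\cap K$.

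A {\em nest} in a valued field $E$ is a chain of closed balls with centres and radii from $E$; radius $0$ is allowed. A {\em point} of the nest is an element of all its balls. So $E$ is maximally complete if every nest in $E$ has a point in $E$. We say that $E$ is {\em complete in} an extension $E'$ if every nest in $E$ with a point in $E'$ has a point in $E$. Equivalently, every $y\in E'$ has a {\em best approximation} in $E$, that is, some $c\in E$ minimises $|y-c|$.

Throughout Part I we assume the following.
\begin{itemize}
\item[(T1)] $T$ is $C$-minimal: in every model, each definable subset of $K$ is a finite Boolean combination of balls.
\item[(T2)] If $M$ is a model and $A\subset K$, then $M\la A\ra$ is an elementary submodel.
\item[(T3)] Every model has a maximally complete immediate elementary extension.
\end{itemize}
These hold in ACVF, and we shall check them for $\Tan$.

By (T1), $T$ is NIP, each set $\gamma R/\gamma\M$ is strongly minimal, and $\G$ is o-minimal and stably embedded \cite{ho}. If $A=\acl(A)$, the type of a field element over $A$ is the generic type of the intersection of the $A$-definable balls containing it. The generic type of this intersection over $\U$ is an $A$-invariant extension. By \cite[Proposition 2.13]{hp}, it follows that {\em every} type over $A$ has an $A$-invariant extension. By (T3), every definable nest in a model has a point in that model, as this is a first order scheme.

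Let $\St_C$ be the collection of $C$-definable stable, stably embedded sets, and put $\St_C(A)=\St_C\cap\dcl(CA)$. The type $\tp(A/C)$ is {\em stably dominated} if
$$\tp(A/C\St_C(B))\vdash\tp(A/CB)$$
whenever $\St_C(A)$ and $\St_C(B)$ are independent in $\St_C$. We use the following results; the numbers refer to \cite{hhm}.

\begin{fact}\label{sd}
The type $\tp(A/C)$ is stably dominated if and only if $\tp(A/\acl(C))$ is (3.31). Suppose that it is, and that $C=\acl(C)$.

(i) It has a unique $C$-invariant extension $p$ to $\U$. This extension is definable, and $A\models p|CB$ if and only if $\St_C(A)$ and $\St_C(B)$ are independent (3.13). Each $p|CB$ is stably dominated (4.1).

(ii) The type over $C$ of any tuple from $\acl(CA)$ is stably dominated (3.32, 6.12). If $\tp(B/CA)$ is stably dominated, so is $\tp(AB/C)$ (6.11). If $\St_C(A)\subseteq C$ then $A\subseteq C$ (3.32).

(iii) (Strong germs, 6.3.) Let $C\subseteq C'$, and let $f$ be a definable function whose germ on $p$ is fixed by $\Aut(\U/C')$. Then $f(A)\in\dcl(C'A)$ for $A\models p$.
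\end{fact}

For $\gamma\in\G\setminus\{0\}$, let $p_\gamma$ be the type over $\U$ of an element of $\gamma R$ whose class in $\gamma R/\gamma\M$ is not in $\U$. By (T1) this type is complete, $\gamma$-definable, and stably dominated by that class.

\begin{lemma}\label{gamma}
Let $\Delta\subset\G$, and let $M$ be a model.

(i) If $\tp(A/C)$ is stably dominated, then so is $\tp(A/C\Delta)$, and $\G(CA)=\G(C)$.

(ii) $\RV\cap\acl(M\Delta)=\RV(M)$.

(iii) If $M$ is maximally complete, each $M\Delta$-definable closed ball meets $M$.
\end{lemma}

\pf Suppose that a stable definable set $X$ is the union of a definable family of finite sets $X_\delta$, with $\delta\in\G^n$. Definable choice in $\G$ gives a finite-to-one map $X\to\G^n$. Pulling back the lexicographic order, we see that $X$ is finite.

(i) We may assume $C=\acl(C)$. By the above, $\St_C(\acl(C\Delta))\subseteq C$, so the first statement follows from Fact~\ref{sd}(i). For the second, apply Fact~\ref{sd}(ii) to any $\delta\in\G(CA)$.

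(ii) An element of $\RV\cap\acl(M\Delta)$ lies in an $M$-definable set $X\subseteq\RV$ which is the union of a family of finite sets indexed by $\G^n$. By the first paragraph, $X$ has finitely many elements of each value. So $\rv^{-1}(X)$ contains no sphere $\{|x|=\gamma\}$. By (T1) it meets only finitely many spheres. Hence $X$ is finite, and is contained in $\RV(M)$.

(iii) Let $y$ lie in the ball, and let $c\in M$ be a best approximation to $y$. If $c$ is not in the ball, then $\rv(x-c)$ is constant on the ball. By (ii) its value is $\rv(m)$ for some $m\in M$. But then $c+m$ is a better approximation. \qed

\begin{lemma}\label{nest}
Let $E$ be a model, and let $z$ be a point of a nest in $E$ which has no point in $E$. Then $E\la z\ra$ is an immediate extension of $E$. If $E\preceq E'$, with $E'$ not necessarily small, and the nest has no point in $E'$, then $\tp(E\la z\ra/E)\vdash\tp(E\la z\ra/E')$.
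\end{lemma}

\pf Each ball of $E$ contains, or is disjoint from, some ball of the nest. So by (T1) the nest implies $\tp(z/E)$. By (T3) this type is realised in an immediate elementary extension, which gives the first statement.

Likewise the nest implies $\tp(z/E')$. Let $w$ be a tuple from $E\la z\ra$, and let $e$ be a code for the finite set of its conjugates over $E'z$. Write $e=h(c,z)$ with $c\in E'$, and let $\varphi(z,\cdot)$ isolate the algebraic type $\tp(e/Ez)$. Then $\varphi(x,h(c,x))$ holds for all $x$ in some ball of the nest. As $E\preceq E'$, the same is true with some $c_0\in E$ in place of $c$. So $\tp(e/Ez)$ is realised in $\dcl(Ez)$, and hence $e\in\dcl(Ez)$. Thus $w$ has the same conjugates over $Ez$ as over $E'z$. \qed

\section{Immediate extensions of a generic point}\label{imm}

In this section we fix a model $M$, an element $\gamma\in\G\setminus\{0\}$ and $t\models p_\gamma$. We put $C=\acl(M\gamma)$ and $E_0=M\la t\ra$. Since $E_0$ is a model and $|t|=\gamma$, we have $C\subseteq\dcl(E_0)$. We study the following condition.
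$$E_0\mbox{ is complete in }\U\la t\ra. \eqno(*)$$
We shall see that it holds if $M$ is maximally complete and $\gamma\in\G(M)$, and that it controls all immediate extensions of $E_0$.

\begin{definition}\rm
An immediate elementary extension $E$ of $E_0$ is {\em free} if $\tp(E/E_0)\vdash\tp(E/\U\cup E_0)$. In particular, $E_0$ is free.
\end{definition}

\begin{lemma}\label{free}
If $E$ is free, then $\tp(E/C)$ is stably dominated, $\tp(E/\U)$ is its $C$-definable extension, and $\G(E)=\G(C)$.
\end{lemma}

\pf The type $\tp(E_0/C)$ is stably dominated by Fact~\ref{sd}(ii). The type $p_0=\tp(E_0/\U)$ is $C$-definable, since $p_\gamma$ is and $E_0\subseteq\acl(Ct)$ \cite[Lemma 8.25]{hhm}. By freeness, $p=\tp(E/\U)$ is the only completion of $p_0\cup\tp(E/C)$. So it too is $C$-definable \cite[Lemma 3.12]{hhm}.

Suppose that $E'\equiv_CE$ and that $\St_C(E')$ is independent from $\St_C(B)$. The part of $E'$ corresponding to $E_0$ realises $p_0|CB$. After conjugating over $CB$ we may assume it realises $p_0$, so $E'\models p|CB$. This proves stable domination. The last statement is Lemma~\ref{gamma}(i). \qed

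Let $E$ be free, and let $(B_i)$ be a nest in $E$, with radii $r_i$, which has a point $y\in\U\la E\ra$. The smallest closed ball containing the conjugates of $y$ over $\U\cup E$ has the form $f(x_0,b)$. Here $f$ is a $\emptyset$-definable function whose values are closed balls, $x_0$ is a tuple from $\U$, and $b$ is a tuple from $E$. Clearly $f(x_0,b)\subseteq B_i$ for all $i$. Write $\theta(v;x,x',\lambda)$ for the formula
\begin{center}
`$f(x,v)$ and $f(x',v)$ lie in a common closed ball of radius $\lambda$'.
\end{center}
We keep this notation for the rest of the section. The variables $x,x',\lambda$ range over $\U$. Each set
$$Y_i=\{x:f(x,b)\subseteq B_i\}$$
is $C$-definable by Lemma~\ref{free}, and contains $x_0$.

\begin{lemma}\label{centre}
Suppose that $(Z_\lambda:\lambda\in\G)$ is a $C$-definable family of sets, increasing with $\lambda$, such that

(a) $\theta(b;x,x',\lambda)$ holds for all $x,x'\in Z_\lambda$, and

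(b) $x_0\in Z_{r_i}$ for all $i$.

\noindent Then the nest $(B_i)$ has a point in $E$.
\end{lemma}

\pf Let $I=\{\lambda:Z_\lambda\neq\emptyset\}$. For $\lambda\in I$, let $D_\lambda$ be the closed ball of radius $\lambda$ containing $f(x,b)$, where $x\in Z_\lambda$. By (a), this does not depend on $x$. So the germ on $\tp(b/\U)$ of the function giving $D_\lambda$ is fixed by $\Aut(\U/C\lambda)$. By Fact~\ref{sd}(iii), $D_\lambda=h(\lambda,b)$ for some $C$-definable $h$.

For a given $h$, the set of $\lambda$ for which this equation holds is $C$-definable, as $\tp(b/\U)$ is $C$-definable. By saturation finitely many functions $h$ suffice, and we may combine them into one. Since $\G(E)\subseteq\G(\U)$, the balls $h(\lambda,b)$ with $\lambda\in I(E)$ form a definable nest in the model $E$. This nest has a point in $E$. By (b) it includes each $B_i=D_{r_i}$. \qed

\begin{proposition}\label{old}
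If $M$ is maximally complete and $\gamma\in\G(M)$, then $(*)$ holds.
\end{proposition}

\pf We use the notation above with $E=E_0$. Now $C=\dcl(M)$, and $p=\tp(b/\U)$ is $M$-definable and stably dominated.

There is $n$ such that, for any tuple $u=(x,x',\lambda)$, at most $n$ terms of a Morley sequence of $p$ over $M$ disagree with $p$ about $\theta(v;u)$. For otherwise compactness gives arbitrarily long Morley sequences in which no term realises $p|Mu$. This contradicts Fact~\ref{sd}(i), since weight is bounded in $\St_M$. As $p$ is $M$-definable and $M$ is a model, we can therefore find $b_1,\ldots,b_{2n+1}$ {\em in $M$} such that, for every $u$, at least $n+1$ of the statements $\theta(b_j;u)$ have the same truth value as $\theta(b;u)$.

Each $Y_i$ contains a tuple $x_i$ from $M$, and $\theta(b;x_i,x_0,r_i)$ holds. So there is a set $J$ of $n+1$ indices such that, for cofinally many $i$ in the nest, $\theta(b_j;x_i,x_0,r_i)$ holds for all $j\in J$. For these $i$ and each $j\in J$, the ball of radius $r_i$ containing $f(x_i,b_j)$ is a ball of $M$, and it contains $f(x_0,b_j)$. For fixed $j$ these balls form a nest. It has a point $c_j\in M$. Put
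$$Z_\lambda=\{x:f(x,b_j)\subseteq B_{\leq\lambda}(c_j)\mbox{ for all }j\in J\}.$$
Condition (b) of Lemma~\ref{centre} is clear. If $x,x'\in Z_\lambda$, then $\theta(b_j;x,x',\lambda)$ holds for $n+1$ indices $j$, so $\theta(b;x,x',\lambda)$ holds. This gives (a). \qed

\begin{proposition}\label{transfer}
If $(*)$ holds, then every immediate elementary extension of $E_0$ is free.
\end{proposition}

\pf We first show that $(*)$ passes to free extensions.

\medskip
{\em Claim.} If $E$ is free, then $E$ is complete in $\U\la E\ra$.

{\em Proof of Claim.} Take $(B_i),f,x_0,b$ as above. For each $u=(x,x',\lambda)$ from $\U$, freeness gives a formula $\psi(v)\in\tp(b/E_0)$ which decides $\theta(v;u)$. The set of $u$ for which a given $\psi$ does so is $C$-definable, because $\tp(E_0/\U)$ is $C$-definable. By saturation, a single $\psi$ works for all $u$. Choose $b'$ in $E_0$ satisfying $\psi$. Then
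\begin{equation}\label{same}
\theta(b;u)\leftrightarrow\theta(b';u)\quad\mbox{for all $u$ from }\U.
\end{equation}
By (\ref{same}), the balls $f(x,b')$ with $x\in Y_i$ all lie in one closed ball $B_i'$ of radius $r_i$. Since $Y_i$ and $r_i$ are $C$-definable, Fact~\ref{sd}(iii) shows that $B'_i$ is $Cb'$-definable. So it is a ball of $E_0$.

The $B_i'$ form a nest, since they all contain $f(x_0,b')$. That ball meets the model $\U\la t\ra$. So by $(*)$ the nest $(B'_i)$ has a point $g\in E_0$. Put
$$Z_\lambda=\{x:f(x,b')\subseteq B_{\leq\lambda}(g)\}.$$
This family is $C$-definable and satisfies (b) of Lemma~\ref{centre}. It satisfies (a) by (\ref{same}). The claim follows.

\medskip
Freeness has finite character. So it suffices to show that if $E$ is free and $E\la z\ra$ is a proper immediate extension, then $E\la z\ra$ is free. The element $z$ is a point of a nest in $E$ with no point in $E$. By the claim, this nest has no point in $\U\la E\ra$. By Lemma~\ref{nest}, $\tp(E\la z\ra/E)$ implies $\tp(E\la z\ra/\U\cup E)$. Together with the freeness of $E$, this is what is required. \qed

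\section{Maximally complete fields and domination}\label{dom}

We now pass to arbitrary tuples, adjoining one coordinate at a time. After each step we enlarge the base so that it is again maximally complete.

\begin{theorem}\label{B}
Assume (T1)--(T3), and let $M$ be a maximally complete model.

(i) If $a\in K^n$ and $\G(Ma)=\G(M)$, then $\tp(a/M)$ is stably dominated.

(ii) Suppose that $(*)$ holds for every maximally complete model and every $\gamma$ outside its value group. Then $\tp(a/M\cup\G(Ma))$ is stably dominated for every finite tuple $a$ of imaginaries, and $T$ is metastable.
\end{theorem}

\pf Suppose first that $a\in K^n$. Let $L$ be a maximally complete immediate elementary extension of $M\la a\ra$, and put $\Delta=\G(L)=\G(Ma)$. We show by induction on $m$ that $\tp(a'/M'\Delta)$ is stably dominated, for every $a'\in L^m$ and every maximally complete $M'$ with $M\preceq M'\preceq L$.

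We may assume $a_1'\notin M'$. Let $c\in M'$ be a best approximation to $a'_1$, and put $t=a_1'-c$ and $\gamma=|t|$. Then $\rv(t)\notin\RV(M')$. By Lemma~\ref{gamma}(ii), $t\models p_\gamma|\acl(M'\gamma)$. Condition $(*)$ holds for $M'$ and $\gamma$: by Proposition~\ref{old} if $\gamma\in\G(M')$, as is always the case in (i), and by hypothesis otherwise.

Let $M''$ be a maximal immediate elementary extension of $M'\la t\ra$ inside $L$. Every nest in $M''$ has a point in $L$, so by Lemma~\ref{nest} and maximality, $M''$ is maximally complete. After conjugating over $\acl(M'\gamma)$ so that $t\models p_\gamma$, Proposition~\ref{transfer} and Lemma~\ref{free} show that $\tp(M''/M'\gamma)$ is stably dominated. By Lemma~\ref{gamma}(i), so is $\tp(M''/M'\Delta)$. By induction, $\tp(a'_2\ldots a'_m/M''\Delta)$ is stably dominated. As $a_1'\in M''$, Fact~\ref{sd}(ii) completes the step.

This proves (i), and (ii) for field tuples. Any imaginary is $h(a)$ for a field tuple $a$ and a $\emptyset$-definable function $h$. By \cite[Corollary 4.10(ii)]{hhm}, stable domination of $\tp(a/M\G(Ma))$ implies that of $\tp(h(a)/M\G(Mh(a)))$. The remaining requirements for metastability are (T3) and the invariant extensions found in Section~\ref{back}. \qed

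\begin{corollary}\label{orth}
Assume (T1)--(T3). Let $C=\acl(C)$, and let $p=\tp(a/\U)$ be a $C$-invariant type, with $a\in K^n$. Then $p|C$ is stably dominated if and only if $\G(\U a)=\G(\U)$.
\end{corollary}

\pf One direction follows from Fact~\ref{sd}(i) and Lemma~\ref{gamma}(i). For the other, take a maximally complete model $M$ with $C\subseteq\dcl(M)$. Each element of $\G(Ma)$ lies in $\U$ and is fixed by $\Aut(\U/M)$. So $\G(Ma)=\G(M)$, and $p|M$ is stably dominated by Theorem~\ref{B}(i). Now apply descent (\cite[Theorem 4.9]{hhm}, or \cite{sv}). \qed

\begin{remark}\label{sharp}\rm
Maximal completeness cannot be weakened. Let $z$ be a point of a nest in a model $M$ which has no point in $M$. Then $\G(Mz)=\G(M)$ by Lemma~\ref{nest}. If $\tp(z/M)$ were stably dominated, it would be definable. The closed balls of $M$ containing $z$ would then form a definable nest with no point in $M$, contrary to (T3).
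\end{remark}

\part{Fields with analytic structure}

\section{Some background on separated power series}\label{series}

Let $S^\circ$ denote the separated power series over $K_0$ of Gauss norm at most $1$, in the sense of \cite{lip,lr00}. Each lies in a ring $B\la\xi\ra[[\rho]]\subseteq S^\circ$, where $B$ belongs to a certain directed family of complete subrings of the valuation ring of $K_0$. Here $B\la\xi\ra$ is the ring of strictly convergent series. The $\xi$-variables range over $R$ and the $\rho$-variables over $\M$, and arguments are always assumed to lie in these domains. From now on $T=\Tan$. Identities between the functions defined by these series pass from $K_0$ to every model.

The series are arbitrary in $\rho$. So one remains in $S^\circ$ on deleting any set of $\rho$-monomials, or on relabelling them injectively. Also, a $\xi$-variable may be regarded as a $\rho$-variable. If $G$ has a distinguished variable $z$, we write $G(x,z)=\sum_qG_q(x)z^q$. The coefficients $G_q(x)$ are determined by the function $G(x,\cdot)$.

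An {\em analytic subfield} is a subfield containing $K_0$ and closed under the functions from $S^\circ$. We write $E\{t\}$ for the analytic subfield generated by $E$ and $t$.

\begin{fact}\label{an}
(i) $S^\circ$ is closed under composition, where only series in the ideal $(\rho)$ are substituted for $\rho$-variables. Weierstrass division and preparation hold in both kinds of variables \cite{lip,lr00}.

(ii) $\Tan$ is $C$-minimal \cite{lr98}. Analytic subfields are henselian, and their algebraic closures are elementary submodels (\cite{lip}, \cite[Section 4.5]{cl}).

(iii) (Strong Noetherian property.) For each $G\in S^\circ$ with a distinguished variable $z$ there is $d$ such that, for every tuple $x$ from an analytic subfield $E$,
$$G(x,z)=\sum_{q\leq d}n_qz^q\,(1+H_q(x',z))$$
for some $n_q$ and $x'$ from $E$ and some series $H_q$ in the ideal $(\rho)$.
\end{fact}

Part (iii) is \cite[Theorem 4.2.15]{cl}. That theorem gives such an identity on each of finitely many pieces of the parameter space. We have evaluated it at $x$, treating constants of norm less than $1$ as values of further $\rho$-variables.

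We record two consequences, obtained by comparing coefficients. If $z$ is a $\rho$-variable and $0<\lambda\leq1$, then
\begin{equation}\label{rho}
\max_q|G_q(x)|\lambda^q=\max_{q\leq d}|n_q|\lambda^q=\max_{q\leq d}|G_q(x)|\lambda^q.
\end{equation}
Indeed, $G_q(x)$ is an $R$-linear combination of the $n_l$ with $l\leq q$, and equality of norms holds at the least $q$ maximising $|n_q|\lambda^q$. If $z$ is a $\xi$-variable, then $G(x,z)$ is either zero or of the form
\begin{equation}\label{xi}
n\,(P(z)+H(x',z)).
\end{equation}
Here $|n|=\max_q|G_q(x)|$, the polynomial $P$ is over $R\cap E$ with non-zero reduction, and $H\in(\rho)$.

\begin{definition}\rm
Let $E$ be an analytic subfield and $\gamma\in\G\setminus\{0\}$. Let $\Se_\gamma(E)$ be the set of sequences $y=(y_q)_{q\geq0}$ in $E$ such that
$$y_q=n\,G_q(x)\,a^q\quad\mbox{for all large }q,$$
for some $G\in S^\circ$ with a distinguished $\rho$-variable and some $n,x,a$ from $E$ with $|a|\gamma\leq1$. A {\em Laurent series over $E$ at $\gamma$} is a sequence $(y_q)_{q\in\mathbb Z}$ with $(y_q)_{q\geq0}\in\Se_\gamma(E)$ and $(y_{-q})_{q\geq0}\in\Se_{1/\gamma}(E)$. In both cases we put $\|y\|=\max_q|y_q|\gamma^q$.
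\end{definition}

The next lemma shows that these are vector spaces and that the maximum exists.

\begin{lemma}\label{unif}
Given finitely many series $G^{(j)}$, there is $d$ such that whenever
$$y_q=\sum_jn_jG^{(j)}_q(x_j)a_j^q\quad\mbox{for all }q\geq0,$$
with $|a_j|\gamma\leq1$, the maximum $\|y\|$ is attained at some $q\leq d$. Moreover $y_q=nG_q(x)a^q$, where $a$ is one of the $a_j$, and $n,x$ lie in the field generated by the data.
\end{lemma}

\pf Let $n$ and $a$ have largest norm among the $n_j$ and the $a_j$ respectively. We may assume both are non-zero. Take $G=\sum_j\xi_jG^{(j)}(x_j,\xi'_jz)$, with the values $\xi_j=n_j/n$ and $\xi_j'=a_j/a$. Now apply (\ref{rho}) with $\lambda=|a|\gamma$. \qed

We next describe the three kinds of extension of a model $E$ by one element. In each case we consider expressions $G(x,w)$, with $x$ from $E$ and $w$ in a specified family of tuples. Such an expression is called {\em integral}, and {\em small} if $G\in(\rho)$. Small elements have norm less than $1$, and $1+\mbox{small}$ has an inverse of the same form. By Fact~\ref{an}(i), a field is closed under $S^\circ$ if its elements of norm at most $1$ are integral and those of norm less than $1$ are small.

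\begin{lemma}\label{T123}
$\Tan$ satisfies (T1)--(T3).
\end{lemma}

\pf Conditions (T1) and (T2) are in Fact~\ref{an}(ii). For (T3), let $z$ be a point of a nest in $E$ with no point in $E$. Consider the elements $nG(x,w)$ with $n\in E$ and $w=(z-c)/c'$, where $B_{\leq|c'|}(c)$ is in the nest and $w$ occupies a $\xi$-variable. Passing to a smaller ball changes $w$ by an integral linear substitution, so these elements form a ring.

By (\ref{xi}) and Weierstrass preparation, a non-zero element is $1+\mbox{small}$ times a polynomial in $z$ over $E$. For each root $e$ of this polynomial, some ball of the nest omits $e$, and on that ball $z-e$ is a constant times $1+\mbox{small}$. So every non-zero element is $n(1+\mbox{small})$ with $n\in E$. Hence the ring is $E\{z\}$, and it is immediate over $E$. So is its algebraic closure $E\la z\ra$. Now iterate. The process stops, since the immediate extensions of $E$ have bounded cardinality. \qed

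\begin{lemma}\label{laurent}
Let $E$ be a model, $\beta\neq0$, and $|\beta|=\delta\notin\G(E)$. Then $E\{\beta\}$ consists of the elements
$$m\beta^lH(x,a\beta,b/\beta),$$
where $l\in\mathbb Z$, the parameters $m,x,a,b$ are from $E$, and $a\beta,b/\beta\in\M$ occupy $\rho$-variables. Every non-zero element is $m\beta^l(1+\mbox{small})$ for suitable $m,l$. Elements of norm at most $1$ are integral, and those of norm less than $1$ are small. Expansion in powers of $\beta$ is a linear bijection onto the Laurent series over $E$ at $\delta$, and $|y|=\max_q|y_q|\delta^q$.
\end{lemma}

\pf We may always increase $|a|$ and $|b|$, and at least one of $a,b$ can be taken non-zero. So these elements form a ring. Sorting the monomials of $H$, we can write
\begin{equation}\label{split}
H(x,\rho_1,\rho_2)=H^+(x,\rho_1\rho_2,\rho_1)+\rho_2H^-(x,\rho_1\rho_2,\rho_2),
\end{equation}
with $H^\pm\in S^\circ$. Since $(a\beta)(b/\beta)=ab$ lies in $E$, this attaches a Laurent series $(y_q)$ to each expression $y$, in a linear way.

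Apply Fact~\ref{an}(iii) to $H^\pm$. It shows that $y$ is a finite sum of terms $n_q\beta^q(1+\mbox{small})$, with distinct exponents $q$. The non-zero terms have distinct norms. So (\ref{rho}) gives $|y|=\max|y_q|\delta^q$, and in particular the series depends only on $y$.

A monomial $m\beta^i$ of norm less than $1$ is small once $|a|,|b|$ are large enough. For example, if $i>0$ it is $(m^{1/i}\beta)^i$. Dividing by the dominant term, we see that a non-zero $y$ is $n_q\beta^q(1+\mbox{small})$. The statements on integral and small elements follow, and the ring is $E\{\beta\}$. Every Laurent series occurs, since for $a\in E$ the inequality $|a|\delta\leq1$ is necessarily strict. \qed

\begin{lemma}\label{residual}
Let $M$ be a model, $\gamma\in\G\setminus\G(M)$ and $t\models p_\gamma$. Then $\RV(\U\{t\})=\RV(\U(t))$. For each $y\in\U\{t\}$ there are $r\in\G$ and a Laurent series $(y_q)$ over $\U$ at $\gamma$ such that, for every $g\in M\{t\}$,
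$$|y-g|=\max\big(r,\ \max_q|y_q-g_q|\gamma^q\big).$$
\end{lemma}

\pf Choose $c\in\U$ with $|c|=\gamma$, and put $s=t/c$. Consider the elements $y=nG(x,s,\eta_1,\ldots,\eta_e)$ with $n,x$ from $\U$. Here $\eta_i=1/(s-a_i)$, where $a_1=0,a_2,\ldots,a_e\in R(\U)$ have distinct residues, and $s,\eta_i$ occupy $\xi$-variables. If $a$ has the same residue as $a_i$, then $1/(s-a)=\eta_i/(1-(a-a_i)\eta_i)$ is integral. So these elements form a ring.

Each monomial in $s,\eta_1,\ldots,\eta_e$ has a partial fraction decomposition. Its coefficients are polynomials over $\mathbb Z$ in the $a_i$ and the $(a_i-a_j)^{-1}$. Substituting these in $G$ preserves strict convergence, and gives
$$y=h_0+h_1+\cdots+h_e,\qquad h_0=nG^{(0)}(x',s),\quad h_i=n\eta_iG^{(i)}(x',\eta_i).$$
Apply (\ref{xi}) to each non-zero $h_i$. The reductions of the resulting polynomials are linearly independent over $k(\U)$, by uniqueness of partial fractions. Hence $|y|=\max|h_i|$, and each $|h_i|$ is the largest norm of a coefficient of $h_i$.

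It also follows that a non-zero $y$ is $n'(Q+\mbox{small})$, where $Q$ is a product of powers of the $\eta_i$ and a polynomial in $s$ over $R(\U)$ with non-zero reduction. This polynomial is a unit times factors $s-a$ with $a\in R$ and factors $1-as$ with $a\in\M$. So $1/Q$ is integral after enlarging the list of the $a_i$, and $y=n'Q(1+\mbox{small})$. Thus the ring is $\U\{t\}$, and the first statement follows.

Let $y_q$ be the coefficient of $t^q$ in $h_0+h_1$, and let $r=\max_{i\geq2}|h_i|$, or $r=0$ if $e=1$. Write $g\in M\{t\}$ as in Lemma~\ref{laurent} and (\ref{split}). Since $at=(ac)s$ and $b/t=(b/c)\eta_1$, the element $g$ has a decomposition as above with only the terms $h_0,h_1$, and with coefficients $g_q$. Now apply the formula for the norm to $y-g$. \qed

\section{Best approximation of power series}\label{approx}

Our aim here is Proposition~\ref{best}. Each coefficient of a series has a best approximation in a maximally complete model. The difficulty is that these approximations need not be the coefficients of a separated series.

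\begin{lemma}\label{linear}
Let $\ell_1,\ldots,\ell_n$ be affine linear forms over a subfield $F$ of $K$, and let $r_1,\ldots,r_n\in\G$. If the system $|\ell_i(X)|\leq r_i$ has a solution in $K$, then it has one in $F$.
\end{lemma}

\pf Use induction on the number of variables. Rewrite the conditions involving $X_1$ as $|X_1-\ell'_i|\leq r'_i$, where $\ell'_i$ does not involve $X_1$. Let $r'_{i_0}$ be least among the $r_i'$. The given solution satisfies $|\ell'_{i_0}-\ell'_i|\leq r'_i$. Solve these conditions in $F$, together with those not involving $X_1$, and put $X_1=\ell'_{i_0}$. \qed

\begin{lemma}\label{project}
Let $E$ be a model, $\beta\neq0$ with $|\beta|\notin\G(E)$, and $N=E\la\beta\ra$. Suppose that $y\in\Se_\gamma(N)$, $c_q\in E$ and $r\in\G$ satisfy $|y_q-c_q|\gamma^q\leq r$ for all $q$. Then there is $g\in\Se_\gamma(E)$ with $|g_q-c_q|\gamma^q\leq r$ for all $q$.
\end{lemma}

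\pf We may replace finitely many of the pairs $y_q,c_q$ by zero, and put $g_q=c_q$ for these $q$ at the end. So assume that $y_q=nG_q(x)a^q$ for all $q$. We may also assume $a\neq0$. Replacing $\beta$ by a root of $\beta$ or of $1/\beta$, we have $|a|=|m\beta^e|$ for some $m\in E$ and integer $e\geq0$. Absorbing a unit into $x$, we may assume $a=m\beta^e$. Put $F=E\{\beta\}$, so that $N=F\alg$.

\medskip
{\em Claim.} We may assume that $n$ and $x$ lie in $F$.

{\em Proof of Claim.} As $F$ is henselian, the minimal polynomial over $F$ of each coordinate $x_i$ has its non-leading coefficients in $R$, and in $\M$ if $x_i\in\M$. Weierstrass division by these polynomials gives a finite sum
$$y=\sum_j\pi_jy^{(j)},\qquad y^{(j)}_q=G^{(j)}_q(x')a^q,$$
with $\pi_j\in N$ and $x'$ from $F$. Let $d$ be given by Lemma~\ref{unif} for the $G^{(j)}$. The system
$$\Big|\sum_jX_jy^{(j)}_q-c_q\Big|\gamma^q\leq r\qquad(q\leq d)$$
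has the solution $(\pi_j)$. By Lemma~\ref{linear} it has a solution $(\pi'_j)$ in $F$. Put $y'=\sum\pi'_jy^{(j)}$. By the choice of $d$, we have $\|y'-y\|\leq r$. So $y'$ satisfies the same inequalities as $y$, for {\em all} $q$. By the last part of Lemma~\ref{unif}, it has the required form.

\medskip
By Lemma~\ref{laurent} and composition, we can now write
$$y_q=m'm^q\beta^{l+eq}H_q(x'',a'\beta,b/\beta),$$
where $m',x'',a',b$ are from $E$, and
$$H(x'',\rho_1,\rho_2,z)=\sum_{i,j,q}H_{ijq}(x'')\rho_1^i\rho_2^jz^q\in S^\circ.$$
Let $g_q\in E$ be the constant term of the expansion of $y_q$ in powers of $\beta$. By the formula for the norm in Lemma~\ref{laurent}, $|g_q-c_q|\leq|y_q-c_q|$.

It remains to see that $g\in\Se_\gamma(E)$. The diagonal
$$H^*(x'',\rho_0,z)=\sum_{j-i=l+eq}H_{ijq}(x'')\rho_0^{\min(i,j)}z^q$$
lies in $S^\circ$, as it comes from $H$ by deleting and relabelling $\rho$-monomials. With $\nu=l+eq$, we have
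$$g_q=m'm^qH^*_q(x'',a'b)\cdot
\begin{cases}b^{\nu}&\mbox{if }\nu\geq0,\\ (a')^{-\nu}&\mbox{if }\nu<0.\end{cases}$$
If $e=0$, the last factor is constant and $m=a$, so $g$ has the required form. If $e>0$, then for large $q$ either $g_q=0$ (when $b=0$), or
$$g_q=m'b^l\,H_q^*(x'',a'b)\,(mb^e)^q.$$
Since $|b|<|\beta|$, we have $|mb^e|\gamma\leq|a|\gamma\leq1$. \qed

\begin{proposition}\label{best}
Let $M$ be a maximally complete model and $y\in\Se_\gamma(\U)$. For each $q$, let $c_q\in M$ be a best approximation to $y_q$. Then there is $g\in\Se_\gamma(M)$ with $\|y-g\|=\max_q|y_q-c_q|\gamma^q$. In particular, $\|y-g\|$ is least possible.
\end{proposition}

\pf As before, finitely many terms can be treated separately. So assume that $y=y(u_0)$, where for $u=(n,x,a)$ we put $y_q(u)=nG_q(x)a^q$. Let $d$ be given by Lemma~\ref{unif} for two copies of $G$. Put $r=\max_{q\leq d}|y_q-c_q|\gamma^q$, and let
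$$Z=\{u=(n,x,a):|a|\gamma\leq1,\mbox{ and }|y_q(u)-c_q|\gamma^q\leq r\mbox{ for all }q\leq d\}.$$
This set is $M\gamma r$-definable and contains $u_0$. By the choice of $d$, we have $\|y(u)-y\|\leq r$ for every $u\in Z$.

Fix any $q$. The closed ball of radius $r\gamma^{-q}$ about $y_q(u)$ is the same for all $u\in Z$, so it is $M\gamma r$-definable. By Lemma~\ref{gamma}(iii) it meets $M$, and so it contains $c_q$. Thus
$$|y_q(u)-c_q|\gamma^q\leq r\quad\mbox{for all $u\in Z$ and all }q.$$

There is a model $N$ with $\gamma,r\in\G(N)$ which is obtained from $M$ by at most two extensions of the form $E\subset E\la\beta\ra$, with $|\beta|\notin\G(E)$. Choose $u\in Z(N)$, and apply Lemma~\ref{project} to $y(u)$ at most twice. We obtain $g\in\Se_\gamma(M)$ with $|g_q-c_q|\gamma^q\leq r$ for all $q$. So $\|y-g\|\leq r$. No sequence in $M$ is closer to $y$, by the choice of the $c_q$. \qed

\section{Separated bases and metastability}

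We now fix a maximally complete model $M$, an element $\gamma\in\G\setminus\G(M)$, and $t\models p_\gamma$. Put $F=M\{t\}$ and $F'=\U\{t\}$. Condition $(*)$ says that $F\alg$ is complete in $(F')\alg$.

Apply Proposition~\ref{best}, at $\gamma$ and at $1/\gamma$, to the two halves of the Laurent series in Lemma~\ref{residual}. By Lemma~\ref{laurent}, the resulting series over $M$ is the expansion of an element of $F$. Hence
\begin{equation}\label{FF}
\mbox{every element of $F'$ has a best approximation in $F$.}
\end{equation}
To reach the algebraic closures we need a form of (\ref{FF}) for vector spaces. Non-zero elements $v_1,\ldots,v_m$ are {\em separated} over $F$ if $|\sum f_jv_j|=\max|f_jv_j|$ for all $f_1,\ldots,f_m\in F$.

\begin{proposition}\label{sep}
Every finite dimensional $F$-subspace of $F'$ has a separated basis.
\end{proposition}

\pf Let $v_1,\ldots,v_m$ be a separated basis of $V\subset F'$, and let $y\in F'\setminus V$. It suffices to find $v\in V$ minimising $|y-v|$, since then $v_1,\ldots,v_m,y-v$ is separated.

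Let $\Delta\subset\G(\U)$ be a small set containing $\gamma$ and the norms of all elements of $V+Fy$. Put $\Sigma=\Aut(\U/M\Delta)$. As $p_\gamma$ is $\Sigma$-invariant, $\Sigma$ acts on $F'$ fixing $t$. The action is $F$-linear, and $|\sigma w|=|w|$ for $w\in V+Fy$ and $\sigma\in\Sigma$.

Every element of $\RV(F')$ fixed by $\Sigma$ lies in $\RV(F)$. Indeed, by Lemma~\ref{residual} it can be written as
$$\rv\Big(nt^q\prod_i(1-t/a_i)^{e_i}\Big),$$
where $n,a_i\in\U$, $|a_i|=\gamma$, $e_i\neq0$, and the $\rv(a_i)$ are distinct. The element determines $\rv(n)$ and the set of the $\rv(a_i)$. So these are algebraic over $M\Delta$, and lie in $\RV(M)$ by Lemma~\ref{gamma}(ii). As $\gamma\notin\G(M)$, the product is empty.

\medskip
{\em Claim.} There are $\sigma_1,\ldots,\sigma_m\in\Sigma$ such that the matrix $(\sigma_l(v_j)/v_j)$ is invertible over the valuation ring of $F'$.

{\em Proof of Claim.} Otherwise the vectors $(\res(\sigma(v_j)/v_j))_j$, for $\sigma\in\Sigma$, span a proper subspace over the residue field of $F'$. So there is a tuple $(u_j)$ from $F'$ with
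\begin{equation}\label{rel}
\Big|\sum_ju_j\sigma(v_j)\Big|<\max_j|u_jv_j|\quad\mbox{for all }\sigma\in\Sigma.
\end{equation}
Choose one with the fewest non-zero entries. We may assume that $u_1=1$, and then $|u_jv_j|=|v_1|$ whenever $u_j\neq0$. For $\tau\in\Sigma$, the tuple $(\tau u_j)$ has the same norms and also satisfies (\ref{rel}). The difference $(\tau u_j-u_j)$ has fewer non-zero entries. By minimality, $|(\tau u_j-u_j)v_j|<|v_1|$ for all $j$. So for each non-zero $u_j$, the element $\rv(u_j)$ is fixed by $\Sigma$, and we may replace $u_j$ by an element of $F$. Now (\ref{rel}) with $\sigma=1$ contradicts separatedness.

\medskip
By the claim there are $y_1,\ldots,y_m\in F'$ with $\sum_jy_j\sigma_l(v_j)=\sigma_l(y)$ for all $l$. For any $f_1,\ldots,f_m\in F$ we have
$$\sum_j(y_j-f_j)v_j\,\frac{\sigma_l(v_j)}{v_j}=\sigma_l\Big(y-\sum_jf_jv_j\Big).$$
Since the matrix is invertible over the valuation ring, this gives
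$$\Big|y-\sum_jf_jv_j\Big|=\max_j|y_j-f_j||v_j|.$$
By (\ref{FF}), the right hand side attains its minimum. \qed

\begin{proposition}\label{star}
$F\alg$ is complete in $(F')\alg$.
\end{proposition}

\pf Suppose that $z\in(F')\alg$ is a point of a nest in $F\alg$ which has no point in $F\alg$. Then $z$ is transcendental over $F$, and $F\alg(z)$ is immediate over $F\alg$ by Lemma~\ref{nest}. Take a non-zero polynomial over $F'$ vanishing at $z$, and expand its coefficients in a separated basis over $F$. This gives a relation
$$\sum_jv_jP_j(z)=0,$$
in which the $v_j\in F'$ are separated over $F$ and the $P_j\in F[X]$ are non-zero.

By Lemma~\ref{laurent}, $F$ has residue field $k(M)$, and its value group is generated by $\G(M)$ and $\gamma$. So there is a root $t^{1/e}$ of $t$ such that
$$\rv(P_j(z))=\rv(f_jt^{l_j/e}),\qquad f_j\in F,\quad 0\leq l_j<e.$$
The elements $1,t^{1/e},\ldots,t^{(e-1)/e}$ are separated over $F'$. Indeed, in the notation of Lemma~\ref{residual}, the residue of $s^{1/e}$ has degree $e$ over the residue field $k(\U)(\res(s))$ of $F'$. Grouping the terms according to $l_j$, we obtain
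$$\Big|\sum_jv_jf_jt^{l_j/e}\Big|=\max_j|v_jf_jt^{l_j/e}|=\max_j|v_jP_j(z)|.$$
The difference between $\sum_jv_jP_j(z)$ and the sum on the left has strictly smaller norm. So $\sum_jv_jP_j(z)\neq0$, a contradiction. \qed

\noindent{\em Proof of Theorem~\ref{A}.} The theory $\Tan$ satisfies (T1)--(T3) by Lemma~\ref{T123}, and the hypothesis of Theorem~\ref{B}(ii) by Proposition~\ref{star}. The converse statement about $M$ is Remark~\ref{sharp}. \qed

\begin{remark}\rm
(i) For $\Tan$, Corollary~\ref{orth} holds in all imaginary sorts. The proof is the same, with Theorem~\ref{A} in place of Theorem~\ref{B}(i).

(ii) Theorem~\ref{B}(ii) also applies to ACVF, and so recovers \cite[Theorem 12.18(ii)]{hhm}. To verify $(*)$ there, take $F=M(t)$ and $F'=\U(t)$. After clearing denominators, finitely many elements of $F'$ lie in the $F$-span of a finite dimensional $M$-subspace of $\U$. This subspace has a separated basis over $M$ \cite[Proposition 12.1]{hhm}, which remains separated over $F$ since $t$ is generic. The proof of Proposition~\ref{star} then applies.

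(iii) Sections~\ref{series} and \ref{approx} use the closure of $S^\circ$ under taking diagonals. A general Weierstrass system in the sense of \cite{cl} need not have this property, and we leave open whether all the corresponding theories are metastable.
\end{remark}

\end{document}
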